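# Symmetric Riemann sums of fractional Brownian motion: necessary and sufficient conditions for convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harnett and Nualart proved that the Simpson sums for $\int f'(B)\,dB$ converge in law when $B$ is a fractional Brownian motion with $H=1/10$ and $f$ is smooth. The hypothesis was later lowered to $f\in C^{18}$. We show that, for $f\in C^1$, these sums converge in law if and only if $f\in W^{5,2}_{\rm loc}$. Otherwise no subsequence is tight, at any positive time. We prove the corresponding result for every symmetric quadrature rule and in every dimension $d<1/H$, and this range of dimensions is sharp. For all $H<1/2$ we also characterize the functions for which the discretization error has a given order.

## 1. Introduction and results

### 1.1 Setting

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with independent coordinates and Hurst index $H\in(0,1/2)$. For $n\ge1$ write
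$$h=n^{-H},\qquad b_j=B_{j/n},\qquad X_j=(b_{j+1}-b_j)/h .$$
Each coordinate of $(X_j)$ has correlation function $\rho(r)=\frac12(|r+1|^{2H}+|r-1|^{2H}-2|r|^{2H})$.

Let $\nu$ be a finite signed measure on $[0,1]$ of mass one, invariant under $\alpha\mapsto1-\alpha$ and different from Lebesgue measure. Put $\mu=\nu-\mathrm{Leb}$. Let $m$ be the least positive integer such that
$$\kappa:=\frac1{(m-1)!}\int_0^1\alpha^{m-1}\mu(d\alpha)\neq0 .$$
By symmetry, $m$ is odd and $m\geq3$. The trapezoidal rule has $m=3$ and $\kappa=1/12$. Simpson's rule has $m=5$ and $\kappa=1/2880$. Milne's rule has $m=7$.

For $f\in C^1(\mathbb R^d)$, define the Riemann sums and their errors by
$$S_n(t)=\sum_{j=0}^{\lfloor nt\rfloor-1}\int_0^1\nabla f\big(b_j+\alpha(b_{j+1}-b_j)\big)\cdot(b_{j+1}-b_j)\,\nu(d\alpha),$$
$$\mathcal E_n(t)=S_n(t)-f(b_{\lfloor nt\rfloor})+f(0).$$

### 1.2 Previous results

Unless stated otherwise, the results in this subsection concern $d=1$.

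Gradinaru, Nourdin, Russo and Vallois [7] identified the critical index $H=1/(2m)$. Above it, the symmetric integral exists and obeys the chain rule for $f\in C^{2m}$. At the critical index, convergence in law was proved in the following cases.

| Reference | Rule | Hypothesis on $f$ |
|---|---|---|
| Nourdin, Réveillac, Swanson [14] | trapezoidal | $C^\infty$ |
| Harnett, Nualart [9] (fixed time) | Simpson | $C^\infty$, moderate growth |
| Binotto, Nourdin, Nualart [3] | general | $C^{10m-5}$, moderate growth |
| Harnett, Jaramillo, Nualart [8] | general | $C^{4m-2}$ |

To my knowledge, [8] has the weakest hypothesis known for Simpson's rule and for general rules. It also covers other self-similar Gaussian processes.

Nualart and Zeineddine [15] proved a related limit theorem for weighted odd power variations, for all $H<1/2$. They require $m$ continuous derivatives of the weight, and in our problem the weight is $f^{(m)}$. Liu and Tindel [10] obtained Itô formulas in law by rough path methods. Zeineddine [18] treated $d=2$, $H=1/6$, $\nu=\delta_{1/2}$ and $f\in C_b^\infty$.

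Above the critical index, Matsuda and Perkowski [11] proved convergence of the trapezoidal rule when $f$ has Hölder regularity greater than $1/(2H)$. Their result allows any dimension and arbitrary partitions.

All of these are sufficient conditions on $f$. We find the exact conditions, for fBm and uniform partitions.

### 1.3 New results

Let $\mathbb S$ be the Euclidean space of symmetric $m$-tensors over $\mathbb R^d$. Let $W$ be an $\mathbb S$-valued Brownian motion, independent of $B$, with
$$\mathbb E\langle v,W_1\rangle^2=\sum_{r\in\mathbb Z}\mathbb E\big[\langle v,X_0^{\otimes m}\rangle\langle v,X_{|r|}^{\otimes m}\rangle\big],\qquad v\in\mathbb S. \tag{1}$$
Put
$$Z^f(t)=\kappa\int_0^t\langle D^mf(B_u),dW_u\rangle .$$
If $Hd<1$, the bound $Ct^{-Hd}$ on the density of $B_t$ gives
$$\mathbb E\int_0^T|g(B_t)|^2dt\le C_T\|g\|_{L^2}^2. \tag{2}$$
Hence $Z^f$ is well defined for $f$ in the Sobolev space $W^{m,2}_{\rm loc}$.

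For Simpson's rule in dimension one, $W$ is $\beta$ times a standard Brownian motion, where $\beta^2=120\sum_r\rho(r)^5+600\sum_r\rho(r)^3$. This is the constant of [9].

The symbol $\Rightarrow$ denotes convergence in law in the Skorokhod space on $[0,\infty)$. Since it is joint with $B$, the convergence below is stable.

**Theorem 1 (critical index).** *Let $H=1/(2m)$, $d<2m$ and $f\in C^1(\mathbb R^d)$. The following are equivalent.*

*(a) $f\in W^{m,2}_{\rm loc}(\mathbb R^d)$.*

*(b) $S_n$ converges in law in the Skorokhod space.*

*(c) For some $T>0$, some subsequence of $(S_n(T))_n$ is tight.*

*When they hold,*
$$(B,S_n)\Rightarrow\big(B,\ f(B)-f(0)+Z^f\big).$$

For example, let $f(x)=|x|^\gamma$ on $\mathbb R$, where $\gamma>1$ is not an even integer. At $H=1/10$, the Simpson sums converge in law exactly when $\gamma>9/2$.

For $s>0$, let $\mathcal B^s$ be the set of $f\in C^1(\mathbb R^d)$ such that, for every $\chi\in C_c^\infty$,
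$$\big\|\widehat{\chi f}\,\mathbf 1_{\{|\xi|>\lambda\}}\big\|_{L^2}=O(\lambda^{-s})\qquad(\lambda\to\infty).$$
Define $\mathcal B_0^s$ in the same way with $o(\lambda^{-s})$. Thus $\mathcal B^s$ consists of the $C^1$ functions that lie locally in the Besov space $B^s_{2,\infty}$. The class $\mathcal B_0^s$ contains $C^1\cap W^{s,2}_{\rm loc}$. In particular it contains every $C^1$ function of Hölder regularity greater than $s$.

**Theorem 2 (order of the error).** *Let $H<1/2$, $Hd<1$, $f\in C^1(\mathbb R^d)$ and $T>0$.*

*(i) The sequence $n^{mH-1/2}\mathcal E_n(T)$ is tight if and only if $f\in W^{m,2}_{\rm loc}$. In that case*
$$\big(B,\ n^{mH-1/2}\mathcal E_n\big)\Rightarrow(B,Z^f). \tag{3}$$

*(ii) Let $1<s<m$. The sequence $n^{sH-1/2}\mathcal E_n(T)$ is tight if and only if $f\in\mathcal B^s$. It tends to zero in probability if and only if $f\in\mathcal B^s_0$. Both statements also hold with $\sup_{t\le T}|\mathcal E_n(t)|$ in place of $\mathcal E_n(T)$.*

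**Theorem 3 (non-critical indices).** *Let $H<1/2$, $Hd<1$, $f\in C^1(\mathbb R^d)$ and $T>0$.*

*(i) If $H>1/(2m)$, then $S_n(T)$ converges in probability to some random variable if and only if $f\in\mathcal B_0^{1/(2H)}$. The limit is then $f(B_T)-f(0)$.*

*(ii) If $H<1/(2m)$, then $S_n(T)$ has a tight subsequence if and only if $f$ is a polynomial of degree less than $m$.*

We also prove (3) in every dimension when $f\in C^m$ (Proposition 7). Section 7 shows that the Sobolev characterization fails whenever $Hd\ge1$.

### 1.4 Method

The proofs in [3, 8, 9] use Malliavin integration by parts, which costs derivatives of $f$. Our main estimate uses only the fact that the one-step error is antisymmetric in the two endpoints of the step. This makes the one-step errors a mixingale, to which the martingale decomposition of McLeish [12] applies.

Conditioning on an earlier time is also the idea behind the shifted stochastic sewing lemma of [11]. Maximal inequalities and approximation are used for the unweighted functional Breuer–Major theorem in [13]. The block argument in Section 4 follows [3].

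For necessity, we extract an i.i.d. component from the sampled fBm and resample it at every second point. The resulting change in $S_n(T)$ is a sum with independent random signs, which we bound from below by its square function.

## 2. Preliminaries

Constants $c,C>0$ never depend on $n$, and $U_L$ is the ball of radius $L$ about the origin. Convergence in law, tightness and the Cauchy property in probability depend only on the law of $B$. We may therefore use different constructions of $B$ in different sections.

For one coordinate of $B$ and $s,t,u>0$, the covariance formula and $2H<1$ give
$$|\mathrm{Corr}(B_s,B_{s+u}-B_s)|\le\frac{\min(s,u)^{2H}}{2s^Hu^H}\le\frac12,\qquad|\mathrm{Cov}(B_t,B_{s+u}-B_s)|\le u^{2H}. \tag{4}$$

The one-step error is
$$R_f(a,b)=\int_0^1\nabla f(a+\alpha(b-a))\cdot(b-a)\,\mu(d\alpha).$$
By the fundamental theorem of calculus and the symmetry of $\mu$,
$$\mathcal E_n(t)=\sum_{j<\lfloor nt\rfloor}R_f(b_j,b_{j+1}),\qquad R_f(b,a)=-R_f(a,b).$$

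For $f\in C_c^1$, the Fourier transform of $x\mapsto R_f(x,x+y)$ is $\hat f(\xi)\psi(\xi\cdot y)$, where $\psi(u)=iu\int e^{i\alpha u}\mu(d\alpha)$. By the definition of $m$,
$$\psi(u)=\kappa(iu)^m+O(|u|^{m+1}),\qquad|\psi(u)|\le Cw(|u|),\qquad w(u):=\min(u,u^m). \tag{5}$$

Whenever $Hd<1$, we fix a number $q$ with $d/2<q<1/(2H)$.

**Lemma 4.** *Let $Hd<1$, $1\le\sigma\le m$ and $f\in\mathcal B^\sigma$. For every $L$ and all $0<\delta\le1$,*
$$\sup_{x\in U_L,\ |y|\le\delta}|R_f(x,x+y)|\le C_{f,L}\,\delta^{\sigma-q}.$$

*Proof.* After multiplying by a cutoff, we may assume that $f$ has compact support. Put $\gamma=\sigma-q$. If $\gamma\le1$, use $|R_f(x,x+y)|\le C|y|$.

If $1<\gamma<m$, then $w(u)\le u^\gamma$, so Fourier inversion gives
$$|R_f(x,x+y)|\le C|y|^\gamma\int|\xi|^\gamma|\hat f(\xi)|\,d\xi .$$
By Cauchy–Schwarz, the shell $2^k<|\xi|\le2^{k+1}$ contributes $O(2^{k(d/2-q)})$ to this integral. Hence the integral is finite. ∎

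Note that $C^1=\mathcal B^1$ and $C^1\cap W^{m,2}_{\rm loc}\subset\mathcal B^m$.

## 3. A maximal inequality for antisymmetric sums

We use the Mandelbrot–Van Ness representation
$$B_t=c_H\int_{-\infty}^t\big((t-u)^{H-1/2}-(-u)_+^{H-1/2}\big)\,d\mathsf w_u,$$
where $\mathsf w$ is a two-sided Brownian motion in $\mathbb R^d$. Let $\mathcal F_j$ be generated by the increments of $\mathsf w$ before time $j/n$. For a real random variable $\xi$, put
$$[\xi]^2=\sup_G\mathbb E[\xi^2(1+G^2)],$$
where $G$ ranges over the standard normal variables in the Gaussian space of $\mathsf w$.

**Proposition 5.** *Let $H<1/2$ and let $d$ be arbitrary. For $0\le j<N$, let $\tau(j)\in\{0,\dots,j\}$ be deterministic, and let $\xi_j=F_j(A_j;b_j,b_{j+1})$. Assume that $A_j$ is $\mathcal F_{\tau(j)}$-measurable, and that $F_j$ is Borel and antisymmetric in its last two arguments. Then, with $C=C(H,d)$,*
$$\Big\|\max_{k\le N}\Big|\sum_{j<k}\xi_j\Big|\Big\|_2\le C\Big(\sum_j[\xi_j]^2\Big)^{1/2}+C\sum_j(1+j-\tau(j))^{H-1}[\xi_j].$$

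*Proof.* By scaling we may take $n=1$. We may also assume that every $[\xi_j]$ is finite.

**Step 1.** We show that
$$\|\mathbb E[\xi_j\mid\mathcal F_{j-r}]\|_2\le C(1+r)^{H-1}[\xi_j],\qquad0\le r\le j-\tau(j). \tag{6}$$
This is trivial for $r=0$, so let $r\ge1$. Put
$$M=\tfrac12(b_j+b_{j+1}),\qquad\mathcal G=\mathcal F_{j-r}\vee\sigma(M),\qquad\bar X=\mathbb E[X_j\mid\mathcal G].$$

Consider one coordinate, and put $v=c_H^2/(2H)$. Given $\mathcal F_{j-r}$, the pair $(b_j,b_{j+1})$ is a nondegenerate Gaussian vector. Its variances are $vr^{2H}$ and $v(r+1)^{2H}$, and its covariance is nonnegative. Hence
$$\mathrm{Var}(M\mid\mathcal F_{j-r})\ge\tfrac v2r^{2H},\qquad\mathrm{Cov}(M,X_j\mid\mathcal F_{j-r})=\tfrac v2\big((r+1)^{2H}-r^{2H}\big).$$
Each coordinate of $\bar X$ is a centered element of the Gaussian space of $\mathsf w$. Its variance is
$$c_H^2\int_r^\infty\big((u+1)^{H-1/2}-u^{H-1/2}\big)^2du+\frac{\mathrm{Cov}(M,X_j\mid\mathcal F_{j-r})^2}{\mathrm{Var}(M\mid\mathcal F_{j-r})}\le Cr^{2H-2}. \tag{7}$$
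Given $\mathcal G$, the vector $X_j$ has law $N(\bar X,\varsigma_r^2\,\mathrm{Id})$. Nondegeneracy gives $\varsigma_r>0$, and (7) gives $\varsigma_r\to1$. Thus $\inf_r\varsigma_r>0$.

Let $p$ be the density of this conditional law, and let $\check p(x)=p(-x)$. Given $\mathcal G$, we have $\xi_j=\phi(X_j)$ for the *odd* function $\phi(x)=F_j(A_j;M-x/2,M+x/2)$. By Cauchy–Schwarz,
$$\Big(\int\phi p\Big)^2=\frac14\Big(\int\phi\,(p-\check p)\Big)^2\le\frac14\int\phi^2(\sqrt p+\sqrt{\check p})^2\int(\sqrt p-\sqrt{\check p})^2 .$$
The first integral on the right is at most $4\int\phi^2p$. The second equals $2(1-e^{-|\bar X|^2/(2\varsigma_r^2)})$, which is at most $|\bar X|^2/\varsigma_r^2$. Therefore
$$\mathbb E[\xi_j\mid\mathcal G]^2\le C|\bar X|^2\,\mathbb E[\xi_j^2\mid\mathcal G].$$
Taking expectations and using (7) proves (6).

**Step 2.** For $0\le r\le j-\tau(j)$, let
$$\pi_{j,r}=\mathbb E[\xi_j\mid\mathcal F_{j+1-r}]-\mathbb E[\xi_j\mid\mathcal F_{j-r}],$$
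and let $\pi_{j,r}=0$ for larger $r$. Then $\xi_j=\mathbb E[\xi_j\mid\mathcal F_{\tau(j)}]+\sum_r\pi_{j,r}$. By (6), the terms $\mathbb E[\xi_j\mid\mathcal F_{\tau(j)}]$ contribute at most the second sum in the statement.

For fixed $r$, the $\pi_{j,r}$ are martingale differences in $j$. By Doob's inequality, the remaining contribution is at most $2\sum_r\delta_r$, where $\delta_r^2=\sum_j\|\pi_{j,r}\|_2^2$.

Put $\Sigma^2=\sum_j[\xi_j]^2$. Clearly $\delta_0\le\Sigma$. For $L\ge1$, orthogonality in $r$ and (6) give $\sum_{r\ge L}\delta_r^2\le CL^{2H-2}\Sigma^2$. Hence
$$\sum_{L\le r<2L}\delta_r\le CL^{H-1/2}\Sigma .$$
This is summable over $L=1,2,4,\dots$, because $H<1/2$. ∎

Let $\mathcal E_n^\circ$ be $\mathcal E_n$ with the term $j=0$ removed.

**Corollary 6.** *If $Hd<1$, then for all $f\in C_c^1$,*
$$\Big\|\sup_{t\le T}|\mathcal E_n^\circ(t)|\Big\|_2\le C_T\sqrt n\,\Omega_f(h),\qquad\Omega_f(h)^2:=\int|\hat f(\xi)|^2w(h|\xi|)^2d\xi .$$
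*The constant does not depend on $f$.*

*Proof.* Take $\tau\equiv0$, $\xi_0=0$, and $\xi_j=R_f(b_j,b_{j+1})$ for $j\ge1$. Put $Y_j=(n/j)^Hb_j$.

By (4), the covariance matrix of $(Y_j,X_j)$ has eigenvalues in $[1/2,3/2]$. So the density of this pair is at most $Ce^{-(|y|^2+|x|^2)/3}$. For the same reason, every $G$ in the definition of $[\,\cdot\,]$ satisfies
$$\mathbb E[G^2\mid Y_j,X_j]\le1+2|Y_j|^2+2|X_j|^2 .$$
Consequently
$$[\xi_j]^2\le C(n/j)^{Hd}\iint R_f(a,a+hx)^2e^{-|x|^2/4}\,da\,dx\le C(n/j)^{Hd}\,\Omega_f(h)^2 .$$
The last step uses Plancherel's theorem, (5), and $w(|x|u)\le(1+|x|)^mw(u)$.

Since $Hd<1$, we get $\sum_{j\le nT}[\xi_j]^2\le C_Tn\,\Omega_f(h)^2$. Since $\sum_j(1+j)^{2H-2}<\infty$, Cauchy–Schwarz bounds the second term in Proposition 5 by a multiple of the first. ∎

## 4. Sufficiency

Let $W_n(t)=n^{-1/2}\sum_{j<\lfloor nt\rfloor}X_j^{\otimes m}$. We use the classical unweighted limit theorem: for $H<1/2$,
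$$(B,W_n)\Rightarrow(B,W). \tag{8}$$

We recall its derivation. The Hermite expansion of $x^{\otimes m}$ contains only odd degrees. The part of $W_n(t)$ of degree one is a linear function of $n^{H-1/2}b_{\lfloor nt\rfloor}$, so it vanishes in the limit. It contributes nothing to (1), because $\sum_r\rho(r)=0$.

Since $\sum_r|\rho(r)|<\infty$, each part of degree at least three is asymptotically Gaussian by the Breuer–Major theorem [4], in the vector form of [1]. By the Peccati–Tudor theorem [16], a vector of multiple integrals with convergent covariances and asymptotically Gaussian components is jointly asymptotically Gaussian. Different chaoses are orthogonal, so the limit is independent of $B$. Finally, hypercontractivity gives
$$\mathbb E|W_n(t)-W_n(s)|^4\le C\big((\lfloor nt\rfloor-\lfloor ns\rfloor)/n\big)^2,$$
which yields tightness.

**Localization.** Suppose that $\chi\in C_c^\infty$ equals one on $U_{L+1}$. On the event $\{\sup_{t\le T}|B_t|\le L\}$, replacing $f$ by $\chi f$ changes neither $\mathcal E_n$ nor $Z^f$ on $[0,T]$. The probability of this event tends to one as $L\to\infty$. We may therefore assume throughout this section that $f$ has compact support.

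**Proposition 7.** *The convergence (3) holds for every $H<1/2$, every $d$ and every $f\in C^m(\mathbb R^d)$.*

*Proof.* Let $g=D^mf$, and let $\omega$ be its modulus of continuity, which is bounded. Taylor's formula in $\alpha$ gives
$$|R_f(x,x+y)-\kappa\langle g(x),y^{\otimes m}\rangle|\le C\omega(|y|)|y|^m .$$

Fix an integer $K\le n$. Set $\tau(j)=\lfloor nk/K\rfloor$ when $\lfloor nk/K\rfloor\le j<\lfloor n(k+1)/K\rfloor$. Since $m$ is odd, Proposition 5 applies to
$$\xi_j=h^{-m}R_f(b_j,b_{j+1})-\kappa\langle g(b_{\tau(j)}),X_j^{\otimes m}\rangle,\qquad A_j=b_{\tau(j)}.$$
We have
$$|\xi_j|\le C|X_j|^m\big(\omega(|b_j-b_{\tau(j)}|)+\omega(|b_{j+1}-b_j|)\big).$$
Both increments are over time intervals of length at most $1/K$. Hence
$$[\xi_j]\le C\|\xi_j\|_4\le\varepsilon_K:=C\|\omega(|B_{1/K}|)\|_8,$$
and $\varepsilon_K\to0$ as $K\to\infty$. Proposition 5 gives
$$n^{-1/2}\Big\|\max_{k\le nT}\Big|\sum_{j<k}\xi_j\Big|\Big\|_2\le C_T\,\varepsilon_K\,(1+Kn^{H-1/2}).$$

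Up to this error, $n^{mH-1/2}\mathcal E_n(t)$ equals
$$\kappa\sum_{k\ge0}\Big\langle g(b_{\lfloor nk/K\rfloor}),\ W_n\big(t\wedge\tfrac{k+1}K\big)-W_n\big(t\wedge\tfrac kK\big)\Big\rangle .$$
By (8), as $n\to\infty$ this process converges jointly with $B$ to $\kappa\int_0^\cdot\langle g(B_{\lfloor Ku\rfloor/K}),dW_u\rangle$. By Doob's inequality, the latter tends to $Z^f$ as $K\to\infty$, uniformly on $[0,T]$ in probability. The approximation theorem [2, Theorem 3.2] finishes the proof. ∎

**Sufficiency in Theorem 2.** We first dispose of the term $j=0$. Let $f\in\mathcal B^s$ with $1<s\le m$. For any $\Lambda>0$, Lemma 4 gives, on $\{|X_0|\le\Lambda\}$ and for large $n$,
$$n^{sH-1/2}|R_f(0,b_1)|\le C_\Lambda\, n^{qH-1/2}\longrightarrow0 .$$
So this term tends to zero in probability after normalization.

(i) Let $f\in W^{m,2}$. Choose $f_k\in C_c^\infty$ with $\|D^m(f-f_k)\|_{L^2}\to0$. We have $\Omega_{f-f_k}(h)\le Ch^m\|D^m(f-f_k)\|_{L^2}$. Indicating the dependence on the function by square brackets, Corollary 6 gives
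$$\sup_n\Big\|\sup_{t\le T}n^{mH-1/2}\big|\mathcal E_n^\circ[f](t)-\mathcal E_n^\circ[f_k](t)\big|\Big\|_2\le C\|D^m(f-f_k)\|_{L^2}.$$
By (2) and Doob's inequality, $\|\sup_{t\le T}|Z^f-Z^{f_k}|\|_2$ satisfies the same bound. Proposition 7 and [2, Theorem 3.2] now give (3).

(ii) Write $\|\hat f\,\mathbf 1_{\{|\xi|>2^k\}}\|_{L^2}=\epsilon_k2^{-ks}$. Decomposing into dyadic shells,
$$h^{-s}\Omega_f(h)\le Ch^{m-s}+C\sum_{k\ge0}\epsilon_k\min\big((2^kh)^{1-s},(2^kh)^{m-s}\big).$$
Since $1<s<m$, the right side is bounded if $(\epsilon_k)$ is bounded. It tends to zero with $h$ if $\epsilon_k\to0$. Now apply Corollary 6. ∎

Taking $H=1/(2m)$ in (i) proves (a)⇒(b) and the limit formula in Theorem 1. The implication (b)⇒(c) is immediate.

Taking $s=1/(2H)$ in (ii) proves sufficiency in Theorem 3(i). Sufficiency in Theorem 3(ii) holds because $R_f=0$ for polynomials of degree less than $m$.

## 5. A lower bound by resampling

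In Sections 5 and 6 we assume $Hd<1$, fix $T>0$, and put $N=\lfloor nT\rfloor$.

We use a Chentsov-type representation of fBm, as in Takenaka [17]. Let $\mathcal W$ be an $\mathbb R^d$-valued white noise on $\{(u,v)\in\mathbb R^2:u<v\}$ with intensity $H(1-2H)(v-u)^{2H-2}\,du\,dv$. Put
$$B_t=\int\big(\mathbf 1_{(0,t]}(u)-\mathbf 1_{(0,t]}(v)\big)\,\mathcal W(du,dv).$$
The set of pairs with exactly one point in $(s,t]$ has intensity $(t-s)^{2H}$. So $B$ is an fBm.

For $j\ge1$, let
$$Q_j=\big(\tfrac{j-1}n,\tfrac jn\big]\times\big(\tfrac jn,\tfrac{j+1}n\big],\qquad\zeta_j=\mathcal W(Q_j).$$
The $\zeta_j$ are i.i.d. with law $N(0,c_0h^2\,\mathrm{Id})$, where $c_0=c_0(H)>0$. On $Q_j$, the kernel of $b_i$ equals one if $i=j$ and zero otherwise. Therefore
$$\text{the sequence }(b_j-\zeta_j)_{j\ge1}\text{ is independent of }(\zeta_j)_{j\ge1}. \tag{9}$$

Let $O$ be the set of odd integers in $[1,N)$. Replace $\mathcal W$ on $\bigcup_{j\in O}Q_j$ by an independent copy, and mark the resulting objects with a prime. Then $B'$ is again an fBm. For each $t$, the kernel of $B_t$ is nonzero on at most one $Q_j$ with $j\in O$. Hence
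$$\mathbb E|B_t-B_t'|^2\le Ch^2. \tag{10}$$
Moreover $b_j'=b_j-\zeta_j+\zeta_j'$ for $j\in O$, and $b_j'=b_j$ otherwise. In particular $b_N'=b_N$, so
$$\Gamma_n:=S_n(T)-S_n'(T)=\mathcal E_n(T)-\mathcal E_n'(T).$$

For $x\in\mathbb R^d$ and $y=(y_1,y_2,y_3)\in(\mathbb R^d)^3$, define
$$\begin{aligned}\mathcal C_h(x,y)={}&R_f(x,x+hy_1)+R_f(x+hy_1,x+hy_3)\\&-R_f(x,x+hy_2)-R_f(x+hy_2,x+hy_3).\end{aligned}$$
Then $\Gamma_n=\sum_{j\in O}D_j$, where
$$D_j=\mathcal C_h(b_{j-1},V_j),\qquad V_j=h^{-1}\big(b_j-b_{j-1},\ b_j'-b_{j-1},\ b_{j+1}-b_{j-1}\big).$$

**Proposition 8.** *For each $L$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, $a>0$ and $f\in C^1$, and put*
$$I=n\int_{U_L}\int_{U_1^3}\min\big(1,a^2\mathcal C_h(x,y)^2\big)\,dy\,dx .$$
*Then $\mathbb P(a^2\Gamma_n^2\ge cI)\ge c\min(1,I)$.*

*Proof.* We may assume $I>0$.

**Step 1: random signs.** By (9), exchanging $\zeta_j$ and $\zeta_j'$ preserves the joint law of the sampled paths. This exchange changes the sign of $D_j$ and leaves the other $D_i$ unchanged. So $(D_j)$ has the same law as $(\epsilon_jD_j)$, where the $\epsilon_j$ are independent uniform signs, independent of everything else.

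For real numbers $d_j$, we have $\mathbb E(\sum\epsilon_jd_j)^4\le3(\sum d_j^2)^2$. The Paley–Zygmund inequality, applied conditionally on $(D_j)$, gives for all $\lambda>0$
$$\mathbb P(\Gamma_n^2\ge\lambda/2)\ge\tfrac1{12}\,\mathbb P\Big(\sum_{j\in O}D_j^2\ge\lambda\Big). \tag{11}$$

**Step 2: densities.** Let $J=O\cap[N/2,N)$. By (9), $V_j$ is the sum of $h^{-1}(\zeta_j,\zeta_j',\zeta_{j+1})$ and an independent vector. So its covariance matrix lies between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$. For large $n$ and $j\in J$, the same is true of $b_{j-1}$.

The variable $\zeta_j'-\zeta_j$ is uncorrelated with $b_k$ and $b_k'$ for $k\ne j$. Together with (4) and $|\rho(r)|\le C|r|^{2H-2}$, this gives, for $i,j\in J$,
$$|\mathrm{Cov}(b_{i-1},V_j)|\le Ch,\qquad|\mathrm{Cov}(V_i,V_j)|\le C|i-j|^{2H-2}\quad\text{if }|i-j|\ge4 .$$
Hence, for large $n$, the density of $(b_{j-1},V_j)$ lies between two positive constants on $U_L\times U_1^3$.

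For $i<j$ in $J$, put $\Delta_{ij}=(n/(j-i))^H(b_{j-1}-b_{i-1})$. By (4), the pair $(b_{i-1},\Delta_{ij})$ has a uniformly positive definite covariance matrix. The cross-covariances among the three blocks $(b_{i-1},\Delta_{ij})$, $V_i$ and $V_j$ are $O(h+(j-i)^{-H})$.

So there are $n_0$ and $r_0$ such that the full covariance matrix is uniformly positive definite for $n\ge n_0$ and $j-i\ge r_0$. In that range, the density of $(b_{i-1},V_i,b_{j-1},V_j)$ is at most $C(n/(j-i))^{Hd}$.

**Step 3: moments.** Let
$$\eta_j=\min(1,a^2D_j^2)\,\mathbf 1_{\{b_{j-1}\in U_L,\ V_j\in U_1^3\}},\qquad\Xi=\sum_{j\in J}\eta_j .$$
By Step 2, $cI\le\mathbb E\,\Xi\le CI$. For $|i-j|<r_0$ use $\eta_i\eta_j\le\eta_j$, and for the other pairs use the two-point density bound. Since $Hd<1$,
$$\mathbb E\,\Xi^2\le CI+C\,\frac{I^2}{n^2}\sum_{0\le i<j<N}\Big(\frac n{j-i}\Big)^{Hd}\le C(I+I^2).$$
The Paley–Zygmund inequality gives $\mathbb P(\Xi\ge cI)\ge c\min(1,I)$, after decreasing $c$. Since $a^2\sum_{j\in O}D_j^2\ge\Xi$, the result follows from (11). ∎

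## 6. Necessity

We now convert bounds on $\mathcal C_h$ into regularity of $f$. Define the $\mathbb S$-valued functions
$$P(y)=y_1^{\otimes m}+(y_3-y_1)^{\otimes m}-y_2^{\otimes m}-(y_3-y_2)^{\otimes m},$$
$$\mathcal K_hf(x)=\int_{U_1^3}\mathcal C_h(x,y)P(y)\,dy .$$

The linear map $Av=\int_{U_1^3}\langle v,P(y)\rangle P(y)\,dy$ on $\mathbb S$ is invertible. Indeed, if $\langle Av,v\rangle=0$, then the polynomial $\langle v,P\rangle$ vanishes identically. Since $P(0,z,2z)=(2^m-2)z^{\otimes m}$ and the tensors $z^{\otimes m}$ span $\mathbb S$, this forces $v=0$.

The operator $\mathcal K_h$ is convolution with a distribution supported in the closed ball of radius $h$. Its Fourier multiplier is $\Phi(h\xi)$, where
$$\Phi(\xi)=\int_{U_1^3}\sum_{l=1}^2(-1)^{l-1}\Big(\psi(\xi\cdot y_l)+e^{i\xi\cdot y_l}\psi\big(\xi\cdot(y_3-y_l)\big)\Big)P(y)\,dy .$$
The function $\Phi$ is smooth, and (5) gives
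$$\Phi(\xi)=\kappa\,i^mA\,\xi^{\otimes m}+O(|\xi|^{m+1}),\qquad|\Phi(\xi)|\le C|\xi|^m. \tag{12}$$
In particular, there is $u_0>0$ such that $\Phi(\xi)\ne0$ for $0<|\xi|\le u_0$.

**Lemma 9.** *Let $f\in C^1$ and $h=n^{-H}$.*

*(a) Suppose that, along a subsequence, $\|\mathcal K_hf\|_{L^2(U_L)}=O(h^m)$ for every $L$. Then $f\in W^{m,2}_{\rm loc}$. If the bound is $o(h^m)$, then $f$ is a polynomial of degree less than $m$.*

*(b) Let $0<s<m$. Suppose that, along the full sequence, $\|\mathcal K_hf\|_{L^2(U_L)}=O(h^s)$ for every $L$. Then $f\in\mathcal B^s$. If the bound is $o(h^s)$, then $f\in\mathcal B_0^s$.*

*Proof.* (a) For compactly supported $f$, (12) and dominated convergence show that $h^{-m}\mathcal K_hf\to\kappa A\,D^mf$ as distributions. By locality, this holds for every $f\in C^1$.

Weak compactness in $L^2(U_L)$ gives $D^mf\in L^2_{\rm loc}$ in the first case. By Poincaré's inequality, the lower-order derivatives are then locally square integrable too. In the second case, $D^mf=0$.

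(b) Let $\chi\in C_c^\infty$ be supported in $U_{L-1}$. Multiply $f$ by a cutoff equal to one on $U_{L+2}$. This changes neither $\chi f$ nor $\mathcal K_hf$ on $U_L$, and it ensures $\|\mathcal K_hf\|_{L^2(\mathbb R^d)}\le C$.

Take a Littlewood–Paley decomposition $f=\sum_{j\ge0}f_j$. Thus $f_0$ is smooth, and $\hat f_j=\varphi(2^{-j}\cdot)\hat f$ for $j\ge1$, where $\varphi$ is smooth and supported in $\{1/2\le|\xi|\le2\}$.

For large $j$, choose $h_j\in\{n^{-H}:n\ge1\}$ such that $t_j:=2^jh_j\in[u_0/4,u_0/2]$. For a multi-index $\gamma$ with $|\gamma|\le m$, define $\Theta_{j,\gamma}$ by
$$\widehat\Theta_{j,\gamma}(\xi)=(i\xi)^\gamma\varphi(\xi)\,\overline{\Phi(t_j\xi)}\,\big/\,|\Phi(t_j\xi)|^2 .$$
These functions form a bounded family in the Schwartz space. Comparing Fourier transforms, with the pairing extended bilinearly, we find
$$\partial^\gamma f_j(x)=2^{j|\gamma|}\int\big\langle2^{jd}\Theta_{j,\gamma}(2^j(x-z)),\ \mathcal K_{h_j}f(z)\big\rangle\,dz .$$

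Let $x\in U_{L-1}$, and split the integral according to whether $z\in U_L$. If $z\notin U_L$, then $|x-z|\ge1$, and the kernel has $L^1$ norm $O(2^{-jm})$ on that region. Young's inequality gives
$$\|\partial^\gamma f_j\|_{L^2(U_{L-1})}\le C2^{j|\gamma|}\big(\|\mathcal K_{h_j}f\|_{L^2(U_L)}+2^{-jm}\big).$$
Consequently
$$\|\chi f_j\|_{L^2}\le\epsilon_j2^{-js},\qquad\|\chi f_j\|_{W^{m,2}}\le\epsilon_j2^{j(m-s)},$$
where $(\epsilon_j)$ is bounded in the first case and tends to zero in the second. The finitely many small $j$ are covered by enlarging the corresponding $\epsilon_j$. It follows that
$$\lambda^s\big\|\widehat{\chi f}\,\mathbf 1_{\{|\xi|>\lambda\}}\big\|_{L^2}\le C\sum_{j\ge0}\epsilon_j\min\big((2^j/\lambda)^{-s},(2^j/\lambda)^{m-s}\big).$$
As $\lambda\to\infty$, the right side is bounded in the first case and tends to zero in the second. ∎

### The basic estimate

Let $1<s\le m$ and $a_n=n^{sH-1/2}$. For a given $L$, let $I_n$ be the quantity in Proposition 8 with $a=a_n$. That proposition shows that, along any subsequence,
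$$a_n\Gamma_n\text{ tight}\ \Longrightarrow\ I_n=O(1),\qquad\quad a_n\Gamma_n\xrightarrow{\ \mathbb P\ }0\ \Longrightarrow\ I_n\to0. \tag{13}$$

Put $M_h=\sup_{U_L\times U_1^3}|\mathcal C_h|$. On $U_L\times U_1^3$ we have
$$\mathcal C_h^2\le(a_n^{-2}+M_h^2)\min(1,a_n^2\mathcal C_h^2).$$
Integrate this, using $a_n^{-2}/n=h^{2s}$ and $1/n=h^{1/H}$. Cauchy–Schwarz in $y$ then gives
$$\|\mathcal K_hf\|_{L^2(U_L)}\le C\,I_n^{1/2}\big(h^s+h^{1/(2H)}M_h\big). \tag{14}$$
Since $f\in C^1$, the quantity $M_h$ is bounded.

### Proof of (c)⇒(a) in Theorem 1

Take $s=m=1/(2H)$, so that $a_n=1$. The variables $S_n(T)$ and $S_n'(T)$ have the same law, so $\Gamma_n$ is tight along the given subsequence. By (13) and (14), $\|\mathcal K_hf\|_{L^2(U_L)}=O(h^m)$ along it, for every $L$. Lemma 9(a) gives $f\in W^{m,2}_{\rm loc}$. ∎

### Necessity in Theorem 2

We prove the following claim, for $1<s\le m$.

*If $a_n\Gamma_n$ is tight, then $f\in\mathcal B^s$ when $s<m$, and $f\in W^{m,2}_{\rm loc}$ when $s=m$. If $s<m$ and $a_n\Gamma_n\to0$ in probability, then $f\in\mathcal B_0^s$.*

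This suffices, because $\Gamma_n$ is a difference of two variables with the law of $\mathcal E_n(T)$.

Put $\theta=1/(2H)-q>0$. Suppose that $f\in\mathcal B^\sigma$ for some $\sigma\in[1,s)$. This is true for $\sigma=1$. Lemma 4 gives $M_h\le Ch^{\sigma-q}$, so (14) becomes
$$\|\mathcal K_hf\|_{L^2(U_L)}\le CI_n^{1/2}\big(h^s+h^{\sigma+\theta}\big)\qquad\text{for every }L.$$
By (13), $I_n$ is bounded. If $\sigma+\theta<s$, Lemma 9(b) gives $f\in\mathcal B^{\sigma+\theta}$, and we repeat the argument with $\sigma+\theta$ in place of $\sigma$.

After finitely many steps we reach $\sigma+\theta\ge s$. Then $\|\mathcal K_hf\|_{L^2(U_L)}\le CI_n^{1/2}h^s$ for every $L$. The claim follows from (13) and Lemma 9. ∎

### Necessity in Theorem 3

(i) Take $s=1/(2H)\in(1,m)$, so that $a_n=1$. Write $S_k[B]$ for $S_k(T)$ regarded as a function of the path. With $B'$ the path resampled at level $n$,
$$\Gamma_n=\big(S_n[B]-S_k[B]\big)+\big(S_k[B]-S_k[B']\big)-\big(S_n[B']-S_k[B']\big).$$
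The first and third brackets have the same law. Since $S_n(T)$ converges in probability, they are small in probability when $k$ and $n$ are large.

For fixed $k$, the sum $S_k$ is a continuous function of finitely many values of the path. So, by (10), the middle bracket tends to zero in probability as $n\to\infty$. Hence $\Gamma_n\to0$ in probability, and the claim above gives $f\in\mathcal B_0^{1/(2H)}$.

(ii) Take $s=m$. Then $a_n\to0$, so $a_n\Gamma_n\to0$ in probability along the tight subsequence. Since $h^{1/(2H)}\le h^m$, (13) and (14) give $\|\mathcal K_hf\|_{L^2(U_L)}=o(h^m)$ along it. By Lemma 9(a), $f$ is a polynomial of degree less than $m$. ∎

## 7. The restriction $Hd<1$ is sharp

Let $Hd\ge1$ and $x_0\neq0$. Then $B$ almost surely does not visit $x_0$. This is classical for $Hd>1$; see [6] for $Hd=1$.

Choose $f\in C^1$ that is smooth away from $x_0$ but is not in $W^{m,2}_{\rm loc}$. A sum of small, rapidly oscillating bumps on disjoint balls shrinking to $x_0$ has these properties. For $\delta>0$, let $f_\delta$ be a smooth function equal to $f$ outside the ball of radius $\delta$ about $x_0$.

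On the event $\{\mathrm{dist}(B([0,T]),x_0)>2\delta\}$, the errors $\mathcal E_n$ for $f$ and $f_\delta$ agree on $[0,T]$ for all large $n$. The probability of this event tends to one as $\delta\to0$. Applying Proposition 7 to $f_\delta$ shows that (3) holds for $f$, with $D^mf$ understood pointwise away from $x_0$.

Hence the equivalences in Theorems 1 and 2(i) fail when $Hd\ge1$. For Simpson's rule at $H=1/10$, the characterization by $W^{5,2}_{\rm loc}$ holds exactly in dimensions $d\le9$.

In dimension one, Theorem 1 can be viewed as a fractional counterpart of the Itô formula of Föllmer, Protter and Shiryaev [5] for Brownian motion and $f\in W^{1,2}_{\rm loc}$. In both cases the Sobolev order is $1/(2H)$.
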